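\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathrm{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathscr{O}}

\title[Cohomology for doubles of Frobenius kernels]{Cohomology for Drinfeld doubles of Frobenius kernels via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a smooth affine algebraic group over a field $k$ of characteristic $p>0$, and let $\D\G_{(r)}$ be the Drinfeld double of its $r$-th Frobenius kernel. We give a short proof of the theorem of Friedlander and Negron that $H^*(\D\G_{(r)},k)$ is a finitely generated algebra, over which the cohomology of every finite dimensional module is finite. We write down $\dim\G$ exact sequences with four terms, and induct on the mapping cones of their classes. The proof uses no spectral sequences, deformation theory, or dg algebras, and it is uniform in $p$ and $r$. It also recovers the finiteness of their map $\theta_r$.
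\end{abstract}

\maketitle

\section{Introduction}

Given a Hopf algebra $A$ over a field $k$ and an $A$-module $V$, write $H^*(A,V)$ for $\Ext^*_A(k,V)$. This is a module over the algebra $H^*(A,k)$, which is graded commutative~\cite{suarez}. We call a finitely generated module \emph{finite}. This note gives a short proof of one of the known cases of the following conjecture.

\begin{conjecture}[\cite{FS,EO}]
If $A$ and $V$ are finite dimensional, then the algebra $H^*(A,k)$ is finitely generated and the module $H^*(A,V)$ is finite.
\end{conjecture}

In positive characteristic the basic result is that of Friedlander and Suslin~\cite{FS}, who treated the group algebra $kG$ of a finite group scheme $G$. From $kG$ and the coordinate algebra $\O(G)$ one builds the Drinfeld double
\[
\D G=\O(G)\# kG,
\]
with $G$ acting on $\O(G)$ by conjugation. In general it is neither commutative nor cocommutative.

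Friedlander and Negron~\cite{FN} proved the conjecture for $\D G$ when $G$ is a Frobenius kernel in a smooth group. They obtain classes of degree $2$ from deformations and Hochschild cohomology, determine $H^*(\O(G),k)$ as a $G$-algebra, and analyze a multiplicative Grothendieck spectral sequence. Negron~\cite{N} later treated all finite group schemes, by means of equivariant dg Koszul resolutions, a formality result, and work of Touz\'e and van der Kallen~\cite{TvdK}. Related dg methods appear in~\cite{NPe,Aetal}, and spectral sequence criteria for smash products in~\cite{NWW}.

We reprove the main theorem of~\cite{FN}, namely Theorems 5.3 and 5.6 there, in the following form.

\begin{theoremA}[\ref{thm:main},\ \ref{prop:compare}]
Let $\G$ be a smooth affine algebraic group over a field $k$ of characteristic $p>0$, let $\g$ be its Lie algebra, and let $r\geq 1$. For every finite dimensional $\D\G_{(r)}$-module $M$, the algebra map
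\[
\theta_r:H^*(\G_{(r)},k)\ot S(\g^{(r)}[2])\to H^*(\D\G_{(r)},k)
\]
of~\cite{FN} makes $H^*(\D\G_{(r)},M)$ a finite module over its source. In particular $\theta_r$ is finite, $H^*(\D\G_{(r)},k)$ is a finitely generated algebra, and $H^*(\D\G_{(r)},M)$ is finite over $H^*(\D\G_{(r)},k)$.
\end{theoremA}

Here $S(\g^{(r)}[2])$ is the symmetric algebra on the Frobenius twist of $\g$, placed in degree $2$.

The proof has two steps. We first exhibit $n=\dim\G$ exact sequences of modules over the double,
\[
0\to k\to E_i\to \O(\G_{(r)})\to k\to 0,
\]
whose classes $\chi_i$ restrict to the usual periodicity classes of the truncated polynomial algebra $\O(\G_{(r)})$. We then replace $M$ by the cone of $\chi_i\ot M$, for one $i$ after another. After $n$ steps the cohomology over $\O(\G_{(r)})$ is finite dimensional, so that the Friedlander--Suslin theorem applies directly. Nakayama's lemma carries finiteness back to $M$.

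The Friedlander--Suslin theorem is our only deep input. It is also used in~\cite{FN}, and it cannot be avoided, since $k\G_{(r)}$ is a retract of its double. We need neither the action of $\G_{(r)}$ on $H^*(\O(\G_{(r)}),k)$ nor a description of the simple modules. As a result the case $p=2$, $r=1$, which is left aside in~\cite[Sect.\ 4.3]{FN}, needs no special treatment. We do not reprove the more general theorem of~\cite{N}, or the results of~\cite{FN} on spectra and support.

The ingredients have a history. The plan of lifting classes of degree $2$ to the double, using the invariance of $p^r$-th powers, is due to Friedlander and Negron. Our exact sequences are a Yoneda form of the operators of Gulliksen and Eisenbud~\cite{gulliksen,eisenbud}. Our cones are Koszul objects, as in~\cite{BIKO}, and are the derived analogues of Carlson's modules~\cite{carlson}. Deducing finiteness from a long exact sequence and Nakayama's lemma is a familiar device for complete intersections; see~\cite{gulliksen}, and~\cite{pollitz} for a version with Koszul objects. What is offered here is the observation that these tools suffice for the double, because a single cone can be read over both the double and the coordinate algebra.

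\subsection*{Organization}

Section~\ref{sect:frob} fixes notation, Section~\ref{sect:classes} constructs the $\chi_i$, and Section~\ref{sect:fg} proves finite generation. Section~\ref{sect:compare} serves only to identify our algebra map with $\theta_r$.

\section{Frobenius kernels and their doubles}
\label{sect:frob}

Fix $k$, $\G$ and $r$ as in the theorem, and put
\[
n=\dim\G,\quad q=p^r,\quad G=\G_{(r)},\quad \O=\O(G),\quad \D=\D G.
\]

\subsection{Coordinates}

The algebra $\O(\G_{(s)})$ is the quotient of $\O(\G)$ by the $p^s$-th powers of the functions vanishing at the identity. Since $\G$ is smooth, its complete local ring at the identity is a power series ring $k[[x_1,\dots,x_n]]$. Hence
\[
R:=\O(\G_{(r+1)})=k[x_1,\dots,x_n]/(x_1^{pq},\dots,x_n^{pq}),\qquad \O=R/I,
\]
where $I=(x_1^q,\dots,x_n^q)$. The conjugation action of $G$ on $R$ preserves the maximal ideal $\m=(x_1,\dots,x_n)$, and induces the conjugation action on $\O$.

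\begin{lemma}\label{lem:inv}
Each $x_i^q\in R$ is $G$-invariant.
\end{lemma}

\begin{proof}
The coaction $\rho:R\to R\ot\O$ is an algebra map, and $\rho(x_i)-x_i\ot 1$ lies in $R\ot\O^+$, where $\O^+$ is the augmentation ideal. Every element of $\O^+$ has zero $q$-th power, so $\rho(x_i^q)=x_i^q\ot 1$.
\end{proof}

\subsection{The double}

We use only the following features of the Hopf algebra $\D=\O\#kG$ (see~\cite[Sect.\ 10.3]{montgomery}). A $\D$-module is an $\O$-module $M$ with an action of $G$ for which $\O\ot M\to M$ is equivariant. With its opposite coproduct, $\O$ is a Hopf subalgebra of $\D$, and $\D$ is free over $\O$ on either side. Finally, $\O^+\D=\D\O^+$ and $\D/\O^+\D=kG$. Pulling back along $\D\to kG$ is called inflation.

We also record the theorem of Friedlander and Suslin.

\begin{theorem}[{\cite[Thm.\ 1.1]{FS}}]\label{thm:FS}
For a finite group scheme $K$ over $k$, the algebra $H^*(K,k)$ is finitely generated, and $H^*(K,V)$ is finite over it for every finite dimensional representation $V$.
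\end{theorem}

\section{Extensions and cohomology}
\label{sect:classes}

\subsection{Cohomology classes for the double via extensions}

For $1\leq i\leq n$ take
\[
J_i=\m I+(x_j^q:j\neq i),\qquad E_i=\m/J_i.
\]
By Lemma~\ref{lem:inv} the ideal $J_i$ is $G$-stable, and $I/J_i$ is the trivial module with basis $x_i^q$. Since $I$ annihilates $E_i$, the latter is a $G$-equivariant $\O$-module. The map $\m\to R/I$ therefore gives an exact sequence of $\D$-modules
\begin{equation}\label{eq:ext}
0\to k\xrightarrow{\ x_i^q\ }E_i\to\O\to k\to 0.
\end{equation}

\begin{definition}\label{def:theta}
Let $\chi_i\in H^2(\D,k)$ be the class of~\eqref{eq:ext}, that is, the image of $1\in H^0(\D,k)$ under the two connecting maps. Put $C=H^*(G,k)\ot k[t_1,\dots,t_n]$, with each $t_i$ in degree $2$, and let
\[
\theta:C\to H^*(\D,k)
\]
be the algebra map which is inflation on $H^*(G,k)$ and sends $t_i$ to $\chi_i$.
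\end{definition}

The map $\theta$ is well defined because $H^*(\D,k)$ is graded commutative. The algebra $C$ is graded commutative and, by Theorem~\ref{thm:FS}, finitely generated. So it is Noetherian. We let $C$ act on cohomology over $\D$ through $\theta$, and on cohomology over $\O$ through $\theta$ and restriction.

\subsection{Restriction to the coordinate algebra}

\begin{lemma}\label{lem:O}
For every finite dimensional $\O$-module $M$, the cohomology $H^*(\O,M)$ is finite over $k[t_1,\dots,t_n]$.
\end{lemma}

\begin{proof}
Let $A=k[x]/(x^q)$, and let $\beta\in H^2(A,k)$ be the class of
\begin{equation}\label{eq:per}
0\to k\xrightarrow{\ x^q\ }(x)/(x^{q+1})\to A\to k\to 0.
\end{equation}
Both middle terms are free of rank one, so~\eqref{eq:per} is one period of the minimal resolution of $k$. Thus $H^*(A,k)$ is generated over $k[\beta]$ by one class in degree $0$ and one in degree $1$.

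The substitution $x_i\mapsto x$, $x_j\mapsto 0$ for $j\neq i$, defines an algebra map $\pi_i:\O\to A$. It also defines an $\O$-linear map from~\eqref{eq:ext} to~\eqref{eq:per} which is the identity at both ends. Hence $\chi_i$ restricts to $\pi_i^*\beta$. As $\O=A^{\ot n}$, the K\"unneth formula says that the $\pi_i^*$ give an algebra isomorphism $H^*(A,k)^{\ot n}\cong H^*(\O,k)$. This proves the lemma for $M=k$. The general case follows by induction on $\dim M$, since $\O$ is local with residue field $k$ and $k[t_1,\dots,t_n]$ is Noetherian.
\end{proof}

\section{Finite generation of cohomology}
\label{sect:fg}

\subsection{Cones for the cohomology of the double}

Let $X$ be a bounded complex of finite dimensional $\D$-modules, and let $B$ be either $\D$ or $\O$. As usual, $H^j(B,X)$ is the space of maps $k[-j]\to X$ in the derived category of $B$. It vanishes for $j\ll 0$. The algebra $H^*(B,k)$ acts on $H^*(B,X)$ by precomposition, so the long exact sequence of a triangle is a sequence of $C$-modules.

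View $\chi_i$ as a map $k[-2]\to k$ in the bounded derived category of finite dimensional $\D$-modules, and let $X_i$ be a cone of $\chi_i\ot 1_X:X[-2]\to X$.

\begin{lemma}\label{lem:cone}
For both $B=\D$ and $B=\O$ there is an exact sequence of $C$-modules
\[
0\to H^*(B,X)/H^*(B,X)t_i\to H^*(B,X_i)\to\{u\in H^*(B,X):ut_i=0\}\to 0,
\]
in which the surjection lowers degree by one.
\end{lemma}

\begin{proof}
Restriction to $\O$ preserves triangles and tensor products. For any map $u:k[-j]\to X$ over $B$ we have
\[
(\chi_i\ot 1_X)\circ(1_{k[-2]}\ot u)=\chi_i\ot u=u\circ(\chi_i\ot 1_{k[-j]}).
\]
So $\chi_i\ot 1_X$ induces multiplication by $t_i$ on $H^*(B,X)$. Now take the long exact sequence of the triangle $X[-2]\to X\to X_i\to X[-1]$.
\end{proof}

\subsection{Finite generation}

\begin{proposition}\label{prop:ind}
Let $X$ be a bounded complex of finite dimensional $\D$-modules, and let $0\leq i\leq n$. If $H^*(\O,X)$ is finite over $k[t_1,\dots,t_i]$, then $H^*(\D,X)$ is finite over $C$.
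\end{proposition}

\begin{proof}
We induct on $i$. For $i=0$ the hypothesis is that $H^*(\O,X)$ is finite dimensional. Take a bounded below injective resolution $X\to Q$ over $\D$. Since $\D$ is free over $\O$, the terms of $Q$ are injective over $\O$. So $Q^\O=\Hom_\O(k,Q)$ has cohomology $H^*(\O,X)$. The functor $(-)^\O$ is right adjoint to the exact functor of inflation, so $Q^\O$ is a complex of injective $kG$-modules, and adjunction gives
\[
H^*(\D,X)\cong H^*(G,Q^\O).
\]
This isomorphism is $H^*(G,k)$-linear, by naturality of the adjunction in the first variable. Truncation builds $Q^\O$, in finitely many triangles, from shifts of its finite dimensional cohomology modules. By Theorem~\ref{thm:FS}, $H^*(G,Q^\O)$ is therefore finite over the Noetherian algebra $H^*(G,k)$.

Now let $i>0$, and apply Lemma~\ref{lem:cone} with $B=\O$. The two outer terms are finite over $k[t_1,\dots,t_i]$ and are annihilated by $t_i$. Hence they, and with them $H^*(\O,X_i)$, are finite over $k[t_1,\dots,t_{i-1}]$. By induction $H^*(\D,X_i)$ is finite over $C$.

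Apply Lemma~\ref{lem:cone} again, with $B=\D$. As $C$ is Noetherian, the submodule $H^*(\D,X)/H^*(\D,X)t_i$ of $H^*(\D,X_i)$ is finite. Lift a finite set of homogeneous generators to $H^*(\D,X)$. The lifts generate $H^*(\D,X)$, by induction on degree, because this module is bounded below and $t_i$ has positive degree.
\end{proof}

\begin{theorem}\label{thm:main}
For every finite dimensional $\D$-module $M$, the cohomology $H^*(\D,M)$ is finite over $C$. Consequently $\theta$ is finite, $H^*(\D,k)$ is a finitely generated algebra, and $H^*(\D,M)$ is finite over $H^*(\D,k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:O}, Proposition~\ref{prop:ind} applies with $X=M$ and $i=n$. The case $M=k$ shows that $H^*(\D,k)$ is finite over the finitely generated algebra $C$, and so is finitely generated. The last assertion holds because $C$ acts through $H^*(\D,k)$.
\end{proof}

\subsection{Cohomology of relative doubles}

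Finite generation passes to Hopf subalgebras~\cite{NPl}, \cite[Prop.\ 2.8]{NWW}. We repeat the short argument in order to recover the relative statements of~\cite[Thm.\ 5.7]{FN}.

\begin{corollary}
The finite generation conjecture holds for every Hopf subalgebra $B$ of $\D$. In particular it holds for $\O(G/N)\# kK$, for any closed subgroups $K$ and $N$ of $G$ with $N$ normal.
\end{corollary}

\begin{proof}
A finite dimensional Hopf algebra is free over each of its Hopf subalgebras~\cite{NZ}. So for a finite dimensional $B$-module $M$, Shapiro's lemma gives an $H^*(\D,k)$-linear isomorphism $H^*(B,M)\cong H^*(\D,\Hom_B(\D,M))$. By Theorem~\ref{thm:main}, $H^*(B,M)$ is finite over $H^*(\D,k)$, which acts through $H^*(B,k)$. Taking $M=k$ shows that the latter algebra is finitely generated.
\end{proof}

\section{Comparison with the deformation classes}
\label{sect:compare}

We recall the definition of $\theta_r$ from~\cite[Sect.\ 3]{FN}. The subalgebra $Z$ of $R$ generated by the $x_i^q$ is the coordinate algebra of $\G_{(r+1)}/G$, and its tangent space is $\g^{(r)}$. A vector $\xi\in\g^{(r)}$ is an algebra map $Z\to k[\tau]/(\tau^2)$, and base change of $R\# kG$ along $\xi$ gives a first order deformation $\D_\xi$ of $\D$. Choose a linear section $s:\D\to\D_\xi$ and define $F:\D\ot\D\to\D$ by
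\[
s(a)s(b)=s(ab)+\tau\, s(F(a,b)).
\]
With $\epsilon$ the counit, $\sigma_\D(\xi)\in H^2(\D,k)$ is the class of the cocycle $\epsilon F$. The map $\theta_r$ is the product of inflation and the algebra map induced by the linear map $\sigma_\D$.

\begin{proposition}\label{prop:compare}
Let $\xi_1,\dots,\xi_n$ be the basis of $\g^{(r)}$ dual to $x_1^q,\dots,x_n^q$. Then $\sigma_\D(\xi_i)=\chi_i$. Hence $\theta=\theta_r$ under the identification $t_i=\xi_i$.
\end{proposition}

\begin{proof}
We have $\D_{\xi_i}=R_i\# kG$, where $R_i=R/(x_i^{2q},\,x_j^q:j\neq i)$ and $\tau=x_i^q$. The $G$-algebra $R/J_i$ is a quotient of $R_i$, and so is a $\D_{\xi_i}$-module. On its submodule $E_i$ and its quotient $\O$, the action factors through $\D$.

We compute the connecting maps of~\eqref{eq:ext} in the standard complexes $\Hom_k(\D^{\ot *},-)$. The element $1\in k$ lifts to $1\in\O$, whose coboundary is $a\mapsto a\cdot 1-\epsilon(a)$. This lifts in turn to the cochain
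\[
c:\D\to E_i,\qquad c(a)=s(a)\cdot 1-\epsilon(a),
\]
where now $1\in R/J_i$. So $\chi_i$ is represented by the coboundary of $c$, which is
\[
a\cdot c(b)-c(ab)+c(a)\epsilon(b)=\big(s(a)s(b)-s(ab)\big)\cdot 1=\epsilon(F(a,b))\,x_i^q.
\]
The last equality holds because $x_i^q\m\subset J_i$.
\end{proof}

\end{document}
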